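# Capacity bounds for periodic MIMO channels from one Jensen inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlezinger, Shaked and Dabora reduced the capacity of a periodic finite-memory MIMO channel with non-Gaussian noise to that of a time-invariant channel. From this they obtained one upper and two lower bounds in spectral form. We give a short proof of the reduction and of all three bounds. The reduction follows from a single padding construction. The bounds follow from textbook information theory and one finite-dimensional determinant inequality, applied to a covariance matrix and to an inverse covariance matrix. We do not use information stability, Szegő's limit theorem, or the capacity theorem for Gaussian channels with memory. The argument also repairs a step of the original proof that fails for non-minimum-phase channels.

## 1. Setting and statements

### The channel

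We use the broadband power-line channel model of [1], with natural logarithms:

$$
y_j=\sum_{\tau=0}^{m}g_{j,\tau}\,x_{j-\tau}+w_j,\qquad x_j\in\mathbb R^t,\quad y_j\in\mathbb R^r,\quad j\ge0. \tag{1}
$$

The matrices $g_{j,\tau}$ and the law of the noise process have a common period $p>m$. The noise has mean zero, finite variance and joint densities, and is independent of the message. It is $m$-dependent: $(w_j)_{j\le a}$ is independent of $(w_j)_{j>a+m}$ for every $a$.

The *initial state* $(x_j,w_j)_{-m\le j<0}$ is unknown to the encoder and decoder. When conditioning on it, we use the usual version of the conditional law, in which noise independent of the state keeps its unconditional law.

A code of length $\ell$ has equiprobable messages and mean energy at most $\ell P$, where $P>0$. Its *error* is the supremum, over initial states, of its average error probability. Let $M(\ell,\varepsilon)$ be the supremum of the sizes of such codes with error at most $\varepsilon$. The capacity is

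$$
C=\lim_{\varepsilon\downarrow0}\,\liminf_{\ell\to\infty}\frac1\ell\log M(\ell,\varepsilon).
$$

Stack samples $kp,\dots,kp+p-1$ into blocks $X_k,Y_k,W_k$, and put $d=pr$. For fixed $d\times pt$ matrices $A$ and $B$, equation (1) becomes

$$
Y_k=AX_k+BX_{k-1}+W_k, \tag{2}
$$

where $(W_k)$ is stationary and 1-dependent. This *blocked channel* has power $pP$ and initial state $(X_{-1},W_{-1})$. Define $M_{\rm b}$ and $C_{\rm b}$ for it in the same way. In [1], $C$ and $C_{\rm b}$ are called $C_{\rm PLC}$ and $C_{\rm DCD}$.

**Theorem 1.** *For $\ell\ge2p$ and $0<\varepsilon<1$,*

$$
M_{\rm b}(\lfloor \ell/p\rfloor-1,\varepsilon)\le M(\ell,\varepsilon)\le M_{\rm b}(\lceil \ell/p\rceil+1,\varepsilon).
$$

*In particular, $C=C_{\rm b}/p$.*

### The bounds

Write $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$. A *spectrum* is a bounded measurable function $F$ with Hermitian positive semidefinite values and $F(-\omega)=\overline{F(\omega)}$. Put

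$$
\Phi(F)=\tfrac12\langle\log\det(2\pi eF)\rangle\in[-\infty,\infty).
$$

A $pt\times pt$ spectrum $Q$ is *admissible* if $\langle\operatorname{tr}Q\rangle\le pP$.

With $R_\tau=\mathbb E\,W_\tau W_0^\top$, define

$$
G=A+Be^{-i\omega},\qquad S=\sum_{\tau=-1}^{1}R_\tau e^{-i\tau\omega},\qquad H_{\rm G}=\Phi(S).
$$

By subadditivity, the noise has an entropy rate

$$
H=\lim_n\tfrac1n h(W_1,\dots,W_n)=\inf_n\tfrac1n h(W_1,\dots,W_n)\in[-\infty,\infty).
$$

We check in Section 4 that $S$ is invertible almost everywhere and that $H_{\rm G}$ is finite. Let $\lambda_a(\omega)$ be the eigenvalues of $\Lambda=G^*S^{-1}G$. The water-filling value is

$$
C_{\rm G}=\frac12\Big\langle\sum_a\log^+(\mu\lambda_a)\Big\rangle,
\qquad\text{where}\quad
\Big\langle\sum_a(\mu-1/\lambda_a)^+\Big\rangle=pP.
$$

Zero eigenvalues contribute nothing, and $C_{\rm G}=0$ if $G\equiv0$.

**Theorem 2.**

*(a) $pC\le C_{\rm G}+H_{\rm G}-H$.*

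*(b) $pC\ge C_{\rm G}$.*

*(c) For every admissible $Q$ with $\Phi(GQG^*)>-\infty$,*

$$
pC\ge\frac d2\log\Big(e^{2\Phi(GQG^*)/d}+e^{2H/d}\Big)-H .
$$

Suppose that $\det GG^*\not\equiv0$. This determinant is a trigonometric polynomial, so its logarithm is integrable. Taking $Q=(P/t)I$ in (c) gives

$$
C\ge\frac r2\log\Big(\frac{2\pi eP}{t}\,e^{\langle\log\det GG^*\rangle/d}+e^{2H/d}\Big)-\frac Hp. \tag{3}
$$

In [1], (3) is stated when $r=t$ and every $g_{j,0}$ is invertible. In that case the block triangular matrix $A$ is invertible, so $\det(A+Bz)\not\equiv0$ and our condition holds.

## 2. Previous work and what is new

The identity $C=C_{\rm b}/p$ is Theorem 1 of [1]. Bounds (a), (b) and (3) are its Corollaries 1 and 2, which the authors describe as their main result. We follow the numbering of the arXiv version. Bounds of these forms go back to Shannon [2] and Ihara [3], and the time-invariant Gaussian case is due to Brandenburg and Wyner [4]. I know of no proof other than [1] for the periodic non-Gaussian model.

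The contribution here is a simpler proof. The two arguments compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Reduction to (2) | A blocklength lemma, with proof deferred to [5], then identification of the channels | One construction for both directions |
| Coding theorem | A limit formula for capacity, from information stability [6] | Discard one block per frame, leaving a memoryless channel |
| Formula for $C_{\rm G}$ | The Brandenburg–Wyner theorem [4] | Lemma 3 and water-filling |
| Formula for $H_{\rm G}$ | The Gaussian entropy-rate theorem | Lemma 3 |
| Gaussian lower bound | The worst-case noise theorem [7] | Nonnegativity of relative entropy |
| Integral in (3) | The block Toeplitz Szegő theorem [8] | Lemma 3 |

Both arguments use the entropy power inequality for (3). Ours also gives the finite-length comparison in Theorem 1, and it allows rectangular channels and arbitrary input spectra in (c). Section 7 explains the step of [1] that it repairs.

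The individual devices are classical. Zero padding and guard intervals are standard for channels with memory; see, for example, [9]. Inequality (5) below is a case of Berezin's form of Jensen's inequality [10], and is the easy half of Szegő's determinant theorem. The proof of (b) uses the auxiliary-channel bound, as in [11]. We prove what we need of each.

Besides elementary properties of entropy and determinants, we use three textbook results, none of which concerns channels with memory.

- **Fano's inequality** [12, §2.10]. If one of $M$ equiprobable messages is encoded as $X$ and decoded from the channel output $Y$ with error probability at most $\varepsilon$, then $(1-\varepsilon)\log M\le\log2+I(X;Y)$.
- **Shannon's coding theorem** [13, §7.3]. For a memoryless channel and an input $X$ with $\mathbb E\|X\|^2\le\Gamma$, every rate below $I(X;Y)$ is achievable with power $\Gamma$.
- **The entropy power inequality** [12, Thm. 17.7.3]. Independent vectors $U,W\in\mathbb R^N$ with densities and finite second moments satisfy $e^{2h(U+W)/N}\ge e^{2h(U)/N}+e^{2h(W)/N}$.

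## 3. Proof of Theorem 1

Take a code for either channel that occupies $L$ samples and has error at most $\varepsilon$. *Send $p$ zeros, then the codeword, then any number of zeros. Apply the old decoder to samples $p,\dots,p+L-1$.* The energy is unchanged.

Since $p>m$, these samples involve no input from before time $0$, and their noise is independent of all noise before time $0$. So the new error probability does not depend on the initial state of either channel. By periodicity, it equals the error probability of the old code with zero past input, averaged over the past noise. This is at most $\varepsilon$.

We thus obtain a code for (1) of every length $L'\ge L+p$, which is also a code for (2) whenever $p$ divides $L'$. This proves both inequalities. Taking logarithms, dividing by $\ell$ and passing to the limit gives $C=C_{\rm b}/p$. ∎

## 4. The Jensen inequality

For a sequence of real vectors $v=(v_1,\dots,v_n)$, put $\hat v(\omega)=\sum_k v_ke^{-ik\omega}$. Let $F$ be bounded and Hermitian, with $F(-\omega)=\overline{F(\omega)}$. Let $T_n(F)$ be the real symmetric matrix with blocks $\langle Fe^{i(k-l)\omega}\rangle$, $1\le k,l\le n$. Then

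$$
v^\top T_n(F)\,v=\langle\hat v^*F\hat v\rangle,\qquad \operatorname{tr}T_n(F)=n\langle\operatorname{tr}F\rangle. \tag{4}
$$

In particular, $T_n$ preserves the semidefinite order $\preceq$, and $T_n(I)=I$.

**Lemma 3.** *Let $F$ be a $d\times d$ spectrum, and let $V=(V_1,\dots,V_n)$ be a random vector in $\mathbb R^{nd}$.*

*(i) If $V$ is Gaussian with covariance $T_n(F)$, then $h(V)\ge n\Phi(F)$.*

*(ii) If $V$ has a density, $\mathbb E\,\hat V\hat V^*\preceq nF$, and $F\succeq\delta I$ for some $\delta>0$, then $h(V)\le n\Phi(F)$.*

Part (ii) does not require stationarity, so it applies directly to the output of a code.

*Proof.* Part (i) is the inequality

$$
\log\det T_n(F)\ge n\langle\log\det F\rangle. \tag{5}
$$

It suffices to prove this for $F+\delta I$ and let $\delta\downarrow0$, so assume $F\succeq\delta I$. Let $v$ be a unit eigenvector of $T_n(F)$, with eigenvalue $\theta>0$. The tangent to the logarithm at $\theta$ gives $\log F\preceq(\log\theta-1)I+F/\theta$. Hence $v^\top T_n(\log F)\,v\le\log\theta$. Summing over an orthonormal eigenbasis and using (4) gives (5).

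For (ii), let $\gamma$ be the centred Gaussian density whose *inverse* covariance is $T_n(F^{-1})$. Nonnegativity of relative entropy and (4) give

$$
h(V)\le-\mathbb E\log\gamma(V)
=\frac{nd}2\log2\pi-\frac12\log\det T_n(F^{-1})+\frac12\big\langle\operatorname{tr}(F^{-1}\,\mathbb E\,\hat V\hat V^*)\big\rangle .
$$

By (5) for $F^{-1}$, the second term is at most $\frac n2\langle\log\det F\rangle$. The third is at most $nd/2$. So the sum is at most $n\Phi(F)$. ∎

We also need two routine computations.

**The noise spectrum.** From now on, $W=(W_1,\dots,W_n)$. Its covariance is $T_n(S)$.

Regard $S$ as a matrix over the field $\mathbb R(z)$, with $z=e^{-i\omega}$. If $\det S\equiv0$, its kernel contains a nonzero polynomial vector $\hat v$, for some $n$. By (4), $v^\top W$ then has variance zero, which is impossible because $W$ has a density. So $\det S$ is a nonzero trigonometric polynomial, and $H_{\rm G}$ is finite.

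Put $S_n=S+R_0/n$. This is uniformly positive definite, since $R_0\succ0$. Direct expansion and monotone convergence give

$$
\mathbb E\,\hat W\hat W^*=(n-1)S+R_0\preceq nS_n,\qquad \Phi(S_n)\downarrow H_{\rm G}. \tag{6}
$$

**Water-filling.** We have

$$
\max_{Q\text{ admissible}}\big[\Phi(S+GQG^*)-\Phi(S)\big]=C_{\rm G}. \tag{7}
$$

This is trivial if $G\equiv0$. Otherwise, put $\varphi(\lambda)=(\mu-1/\lambda)^+$, with $\varphi(0)=0$. The value $q=\varphi(\lambda)$ maximizes $\log(1+\lambda q)-q/\mu$ over $q\ge0$. Let $q_a$ be the diagonal entries of $Q$ in an orthonormal eigenbasis of $\Lambda$. Hadamard's inequality for $I+\Lambda^{1/2}Q\Lambda^{1/2}$ gives

$$
\log\frac{\det(S+GQG^*)}{\det S}\le\sum_a\log(1+\lambda_aq_a)
\le\sum_a\log^+(\mu\lambda_a)+\frac{\operatorname{tr}Q-\operatorname{tr}\varphi(\Lambda)}{\mu}.
$$

The last term has nonpositive average. Equality holds throughout for the admissible spectrum $Q=\varphi(\Lambda)$. This proves (7).

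## 5. The upper bound

We may assume $H>-\infty$. Take a code for (2) with $n-1$ blocks, $M$ messages and error at most $\varepsilon$. Pad it as in Section 3, so that it occupies blocks $1,\dots,n-1$ and $X_0=X_n=0$. For $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$, we then have the exact identity

$$
\hat Y=G\hat X+\hat W.
$$

The spectrum $Q=\frac1n\mathbb E\,\hat X\hat X^*$ is admissible by Parseval's identity. The noise is centred and independent of $X$, so (6) gives $\mathbb E\,\hat Y\hat Y^*\preceq n(S_n+GQG^*)$. Therefore

$$
h(Y)\le n\Phi(S_n+GQG^*)\le n\big[\Phi(S_n)+C_{\rm G}\big].
$$

The first inequality is Lemma 3(ii). The second follows from (7), because

$$
\frac{\det(S_n+GQG^*)}{\det S_n}=\det\big(I+Q^{1/2}G^*S_n^{-1}GQ^{1/2}\big)
$$

can only increase when $S_n$ is replaced by $S\preceq S_n$.

Now $I(X;Y)=h(Y)-h(W)$ and $h(W)\ge nH$. Fano's inequality yields

$$
(1-\varepsilon)\log M\le\log2+n\big[C_{\rm G}+\Phi(S_n)-H\big].
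$$

Divide by $n$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. Since $C_{\rm b}=pC$, this proves Theorem 2(a). ∎

## 6. The lower bounds

Cut time into frames of $n+1$ blocks, numbered $0,\dots,n$ within each frame. Let the receiver discard block $0$ of every frame.

By (2), the remaining outputs of a frame involve only that frame's inputs. By stationarity and 1-dependence, the remaining noise vectors are i.i.d. from frame to frame and independent of the initial state. We have therefore obtained a memoryless channel

$$
X=(X_0,\dots,X_n)\ \longmapsto\ Y=U+W,\qquad U_k=AX_k+BX_{k-1}\quad(1\le k\le n).
$$

Fix an admissible $Q$, and let $X$ be centred Gaussian with covariance $T_{n+1}(Q)$. By (4), $\mathbb E\|X\|^2\le(n+1)pP$. Apply Shannon's theorem, filling any incomplete final frame with zeros. It gives

$$
pC=C_{\rm b}\ge\frac{I(X;Y)}{n+1}=\frac{I(U;Y)}{n+1}. \tag{8}
$$

Expanding $\mathbb E\,U_kU_l^\top$ shows that the Gaussian vector $U$ has covariance exactly $T_n(GQG^*)$.

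**Proof of Theorem 2(b).** Let $\gamma_W$ and $\gamma_Y$ be the centred Gaussian densities with the covariances of $W$ and $Y$, namely $T_n(S)$ and $T_n(S+GQG^*)$. Since $U$ is Gaussian, $\mathbb E\,\gamma_W(y-U)=\gamma_Y(y)$ for every $y$. Thus $\gamma_W(y-u)/\gamma_Y(y)$ is a probability density with respect to $P_U\otimes P_Y$. The relative entropy of $P_{UY}$ with respect to this probability measure is nonnegative, so

$$
I(U;Y)\ge\mathbb E\log\frac{\gamma_W(W)}{\gamma_Y(Y)}
=h(\gamma_Y)-h(\gamma_W)
\ge n\big[\Phi(S+GQG^*)-\Phi(S_n)\big].
$$

The equality holds because the log-densities are quadratic and the second moments match. The last step uses Lemma 3(i) for $\gamma_Y$, and Lemma 3(ii) with (6) for $\gamma_W$. Insert this in (8), let $n\to\infty$, and maximize over $Q$ using (7). ∎

**Proof of Theorem 2(c).** By Lemma 3(i), $h(U)\ge n\Phi(GQG^*)>-\infty$. So $U$ has a density and $h(Y)$ is finite. The entropy power inequality in dimension $nd$ gives

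$$
\frac{I(U;Y)}n=\frac{h(Y)-h(W)}n
\ge\frac d2\log\Big(e^{2\Phi(GQG^*)/d}+e^{2h(W)/(nd)}\Big)-\frac{h(W)}n .
$$

Both sides are $+\infty$ if $h(W)=-\infty$. Insert this in (8) and let $n\to\infty$. ∎

## 7. Remarks

**The Gaussian formulas follow.** In [1], $H_{\rm G}$ and $C_{\rm G}$ are introduced as the noise entropy rate and the capacity of (2) when the noise is replaced by Gaussian noise of the same covariance. For that noise, Lemma 3 and (6) give $n\Phi(S)\le h(W)\le n\Phi(S_n)$, so its entropy rate is $\Phi(S)$. Bounds (a) and (b) then coincide, so the capacity of (2) is the water-filling value. Our definitions therefore agree with those of [1].

**The repaired step.** Appendix B of the arXiv version of [1] sets the past input to zero. It applies the entropy power inequality with the square, block triangular convolution matrix $\widetilde G_n$, and then asserts that

$$
\tfrac1n\log\det(\widetilde G_n\widetilde G_n^\top)\longrightarrow\langle\log\det GG^*\rangle .
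$$

This can fail under the stated hypotheses. For the scalar filter $G=1+2e^{-i\omega}$, the left side is $0$ for every $n$, while the right side is $\log4$. Derpich, Müller and Østergaard [14] identified this pitfall in time-domain computations of entropy gain, and showed that keeping the whole, longer output restores the integral.

In Section 6 we use one more input block than output blocks. The signal covariance is then exactly Toeplitz, and (5) applies. For the filter above and a white unit-variance input, its determinant is $(4^{n+1}-1)/3\ge4^n$. Bound (3) is thus true as stated in [1], including for non-minimum-phase channels.
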